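\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rtwo}{\mathring{R}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\title[A Short Proof of the $\frac{10}{3}$ Sphere Theorems]
{A Short Proof of the Sphere Theorems for $\frac{10}{3}$-Positive
Curvature Operator of the Second Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng and Wang that a nonflat
connected closed manifold of dimension $n\geq4$ with
$\frac{10}{3}$-nonnegative curvature operator of the second kind is
diffeomorphic to a spherical space form. The PIC1 inequality is obtained,
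with room to spare, from the discriminant of one binary quadratic form.
In the borderline case we show directly that the Ricci flow becomes
strictly PIC1, without using a splitting theorem or the classification of
holonomy groups.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian curvature tensor acts on symmetric two-tensors as well as on
two-forms. Early studies of the former action include those of Calabi and
Vesentini \cite{CV60} and of Bourguignon and Karcher \cite{BK78}. The
operator it induces on traceless symmetric two-tensors is known as the
curvature operator of the second kind. A conjecture of Nishikawa
\cite{Nishikawa86} predicted that, up to diffeomorphism, spherical space
forms are the only closed manifolds on which this operator is positive, and
locally symmetric spaces are the only ones on which it is nonnegative.

The positive case was settled by Cao, Gursky, and Tran \cite{CGT23}. They
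showed that two-positivity already gives the PIC1 condition, which is the
hypothesis of Brendle's convergence theorem \cite{Brendle08}. Li \cite{Li21}
reached the same conclusion from three-positivity and treated the
three-nonnegative case, where the classification was completed by Nienhaus,
Petersen, and Wink \cite{NPW23}. In dimension three, Li \cite{Li22JGA}
deduced positive Ricci curvature from $\frac{10}{3}$-positivity. Recently,
Cheng and Wang \cite{CW26} proved that $\frac{10}{3}$-positivity implies
PIC1 in every dimension $n\geq4$, and that this implication fails for every
larger constant.

Write $\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of the
curvature operator of the second kind, and put
\[
\Lambda:=\lambda_1+\lambda_2+\lambda_3+\frac13\lambda_4.
\]
The operator is \emph{$\frac{10}{3}$-positive} if $\Lambda>0$ and
\emph{$\frac{10}{3}$-nonnegative} if $\Lambda\geq0$. On a manifold, these
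inequalities are required at all points. Our purpose is to give a simpler
proof of the main theorem of \cite{CW26}.

\begin{theorem}[Cheng--Wang]\label{thm:main}
The following statements hold for every connected closed Riemannian
manifold $(M^n,g)$ with $n\geq4$.
\begin{enumerate}
\item If $\Lambda>0$ everywhere, then $M$ is diffeomorphic to a spherical
space form.
\item If $\Lambda\geq0$ everywhere and $g$ is not flat, then the same
conclusion holds.
\end{enumerate}
\end{theorem}

Both parts rest on the following estimate.

\begin{lemma}\label{lem:main}
Let $R$ be an algebraic curvature tensor in dimension $n\geq4$ with
$\Lambda\geq0$. Given an orthonormal four-frame, set
\[
X:=R_{1313}+R_{2323},\qquad Y:=R_{1414}+R_{2424},\qquad Z:=R_{1234}.
\]
Then
\begin{equation}\label{eq:main}
\min\{X,Y\}\geq\frac35\Lambda
\qquad\text{and}\qquad
|Z|\leq\frac59\sqrt{XY}.
\end{equation}
Consequently, for every $\mu\in\R$,
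\begin{equation}\label{eq:margin}
X+\mu^2Y-2\mu Z\geq\frac49X\geq\frac4{15}\Lambda.
\end{equation}
\end{lemma}

The left-hand side of \eqref{eq:margin} is the expression that defines PIC1;
see Definition \ref{def:PIC1}. Its nonnegativity would follow from
\eqref{eq:main} even with $1$ in place of $\frac59$. The smaller constant
shows that the expression can vanish only when $X=0$, which is what makes
the borderline case easy to analyze.

\begin{remark}
We compare the argument with earlier work.
\begin{enumerate}
\item
Testing the operator on tensors adapted to a four-frame is the method of
\cite{CGT23, Li21}. The proof in \cite{CW26} combines three quadruples of
test tensors and solves a nonlinear system for a rotation angle and weights,
depending on $\mu$, that reproduce the PIC1 expression exactly. We keep only
the third of their quadruples, together with the identities that evaluate
it. The new step is to leave the angle free and take a discriminant, so that
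there is no system to solve.

\item
In \cite{CW26}, part (2) is deduced from the Cheeger--Gromoll splitting
theorem, Li's irreducibility and K\"ahler rigidity theorems
\cite[Theorems 1.8 and 1.9]{Li21}, the holonomy theorem
\cite[Theorem A]{NPWW23}, and the classification of irreducible NIC1
manifolds \cite[Theorem 9.33]{Brendle10}. That classification relies in turn
on Berger's list and on the strong maximum principle of Brendle and Schoen
\cite{BS08}. Of all these results we use only the maximum principle, and we
replace the others by two short pointwise lemmas. The plan of flowing for a
short time and moving a degenerate frame by holonomy is taken from
\cite{BS08}.

\item
For simply connected $M$, part (1) also follows from Li's theorem that
$4\frac12$-positivity implies positive isotropic curvature \cite{Li22JGA},
combined with the classification recently completed by Brendle and Tsiamis
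\cite{BT26}. That route requires Ricci flow with surgery and is not used
here.
\end{enumerate}
\end{remark}

Section 2 fixes notation and states the results that we quote. Section 3
contains the proof of Lemma \ref{lem:main}, the analysis of the case $X=0$,
and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{The curvature operator of the second kind}

Let $R$ be an algebraic curvature tensor on a Euclidean space $(V,g)$ with
orthonormal basis $\{e_1,\ldots,e_n\}$, $n\geq4$. Our sign convention makes
$R_{ijij}$ a sectional curvature. We write $x\odot y=x\otimes y+y\otimes x$
and give the space $S^2(V)$ of symmetric two-tensors the inner product
$\langle h,h'\rangle=\tr(hh')$. The formula
$(\bar Rh)_{kl}=\sum_{i,j}R_{iklj}h_{ij}$ defines a self-adjoint map
$\bar R$ of $S^2(V)$. In particular,
\begin{equation}\label{eq:Rbar}
\bar R(e_i\odot e_j)_{kl}=R_{iklj}+R_{jkli},
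\qquad
\bar R(e_i\otimes e_i)=-J_i,
\end{equation}
where $(J_i)_{kl}:=R_{ikil}$ is the Jacobi operator of $e_i$. Also,
$\langle\bar Rg,g\rangle$ is minus the scalar curvature.

\begin{definition}
The \emph{curvature operator of the second kind} $\Rtwo$ is the restriction
of $\bar R$ to the traceless tensors $S_0^2(V)$, followed by orthogonal
projection onto $S_0^2(V)$. For $h\in S_0^2(V)$, we abbreviate
$Q(h):=\langle\Rtwo h,h\rangle=\langle\bar Rh,h\rangle$.
\end{definition}

Ky Fan's minimum principle \cite{Fan49} states that
$Q(\xi_1)+\cdots+Q(\xi_k)\geq\lambda_1+\cdots+\lambda_k$ for orthonormal
$\xi_1,\ldots,\xi_k\in S_0^2(V)$. Equality holds only if their span is
$\Rtwo$-invariant with eigenvalues $\lambda_1,\ldots,\lambda_k$. Adding
$\frac23$ of the case $k=3$ to $\frac13$ of the case $k=4$ gives
(compare \cite[Lemma 2.2]{CW26})
\begin{equation}\label{eq:Fan}
Q(\xi_1)+Q(\xi_2)+Q(\xi_3)+\frac13Q(\xi_4)\geq\Lambda.
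\end{equation}
If equality holds in \eqref{eq:Fan}, then it holds in the case $k=3$. Hence
$U=\operatorname{span}\{\xi_1,\xi_2,\xi_3\}$ is $\Rtwo$-invariant, and
$Q(h)\geq\lambda_4|h|^2$ for all traceless $h\perp U$.

We use the traceless unit tensors (as in \cite[Section 3]{Li21})
\[
E_{ij}:=\frac1{\sqrt2}e_i\odot e_j\quad(i\neq j),
\qquad
H:=\frac1{\sqrt6}(e_1\otimes e_1+e_2\otimes e_2-2e_3\otimes e_3).
\]
By \eqref{eq:Rbar}, we have
$\langle\Rtwo E_{ij},E_{kl}\rangle=R_{iklj}+R_{ilkj}$ and
\begin{equation}\label{eq:values}
Q(E_{ij})=R_{ijij},\qquad
Q(H)=\frac23(R_{1313}+R_{2323})-\frac13R_{1212}.
\end{equation}
The first Bianchi identity then yields
\begin{equation}\label{eq:cross}
\langle\Rtwo E_{13},E_{24}\rangle-\langle\Rtwo E_{14},E_{23}\rangle
=-2R_{1234}+R_{1342}+R_{1423}=-3R_{1234}.
\end{equation}

\subsection{The PIC1 and NIC1 curvature conditions}

\begin{definition}\label{def:PIC1}
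For an orthonormal four-frame $e=(e_1,e_2,e_3,e_4)$, let
\[
I(e;\mu):=R_{1313}+R_{2323}+\mu^2(R_{1414}+R_{2424})-2\mu R_{1234}.
\]
The tensor $R$ is \emph{PIC1} if $I(e;\mu)>0$ for all $e$ and all
$\mu\in[-1,1]$. It is \emph{NIC1} if $I(e;\mu)\geq0$ for all such $e$ and
$\mu$.
\end{definition}

We quote two theorems on the Ricci flow. In both, $M$ is a closed manifold
of dimension at least four.

\begin{theorem}[{\cite[Theorem 2]{Brendle08}}]\label{thm:convergence}
The normalized Ricci flow starting from a PIC1 metric on $M$ converges to a
metric of constant positive curvature.
\end{theorem}

\begin{theorem}[\cite{BS08, BS09, Nguyen10}]\label{thm:SMP}
Let $g(t)$, $t\in[0,T]$, be a Ricci flow on $M$ such that $g(0)$ is NIC1.
Then every $g(t)$ is NIC1. Moreover, for fixed $t\in(0,T)$ and
$\mu\in[-1,1]$, the set of $g(t)$-orthonormal four-frames $e$ with
$I_{g(t)}(e;\mu)=0$ is invariant under parallel transport with respect to
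$g(t)$.
\end{theorem}

The cited sources state these two assertions for nonnegative isotropic
curvature, that is, for $I(e;1)$; see \cite[Section 2]{BS09} and
\cite[Proposition 8]{BS08}. To obtain the form above, apply them to
$M\times\mathbb S^1$. This product has nonnegative isotropic curvature
exactly when $M$ is NIC1 \cite[Proposition 4]{Brendle08}, and $I(e;\mu)$ is
the isotropic curvature of the frame
$(e_1,e_2,e_3,\mu e_4+\sqrt{1-\mu^2}\,\partial_\theta)$.

We write $\Hol_p$ for the holonomy group at $p$. The only fact needed about
it is that its Lie algebra contains the curvature endomorphisms $R(x,y)$ for
$x,y\in T_pM$; see \cite[Chapter II, Theorem 8.1]{KN63}.

\section{Proof of the main theorem}

\subsection{Proof of Lemma \ref{lem:main}}

\begin{proof}
For real $a,b$ with $a^2+b^2=1$, the tensors
\[
aE_{13}+bE_{24},\qquad aE_{23}-bE_{14},\qquad H,\qquad E_{12}
\]
are orthonormal. By \eqref{eq:values} and \eqref{eq:cross}, the values of $Q$
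on the first two add up to $a^2X+b^2Y-6abZ$, while
$Q(H)+\frac13Q(E_{12})=\frac23X$. Thus \eqref{eq:Fan}, multiplied by $3$,
reads
\begin{equation}\label{eq:form}
5Xa^2-18Zab+(2X+3Y)b^2\geq3\Lambda.
\end{equation}
Interchanging $e_3$ and $e_4$ swaps $X$ and $Y$ and preserves $|Z|$, so in
proving \eqref{eq:main} we may assume $X\leq Y$. Taking $b=0$ gives
$X\geq\frac35\Lambda\geq0$. The quadratic form in \eqref{eq:form} is
nonnegative, so its discriminant is nonpositive:
\[
81Z^2\leq5X(2X+3Y)\leq25XY.
\]
This proves \eqref{eq:main}. For any frame, \eqref{eq:main} gives
$2|\mu Z|\leq\frac59(X+\mu^2Y)$, and \eqref{eq:margin} follows.
\end{proof}

Together with Theorem \ref{thm:convergence}, this already proves Theorem
\ref{thm:main}(1).

\subsection{The case of equality}

We next examine frames with $X=0$. The two lemmas below will give opposite
signs for $\langle J_1+J_2,J_3\rangle$.

\begin{lemma}\label{lem:equality}
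Suppose that $R\neq0$, $\Lambda\geq0$, and $R_{1313}+R_{2323}=0$. Then
\[
\bar R(e_1\odot e_3)=\bar R(e_2\odot e_3)=0
\qquad\text{and}\qquad
\langle J_1+J_2,J_3\rangle>0.
\]
\end{lemma}

\begin{proof}
For the quadruple $(E_{13},E_{23},H,E_{12})$, the left-hand side of
\eqref{eq:Fan} is $\frac53X=0$, so equality holds. Hence
$U=\operatorname{span}\{E_{13},E_{23},H\}$ is $\Rtwo$-invariant. Since
$E_{12}$ and $E_{3k}$, $k\geq4$, are orthogonal to $U$, we also have
\begin{equation}\label{eq:lower}
R_{1212},\ R_{3k3k}\geq\lambda_4\geq\frac3{10}\Lambda\geq0
\qquad(k\geq4).
\end{equation}
Invariance means that $\bar R$ maps $U$ into $U\oplus\R g$, which consists
of the block diagonal matrices
\begin{equation}\label{eq:block}
\begin{pmatrix}\alpha&0&u\\0&\alpha&v\\u&v&\beta\end{pmatrix}
\oplus\frac{2\alpha+\beta}{3}\operatorname{Id}_{n-3}.
\end{equation}

First consider $W:=-\sqrt6\,\bar RH=J_1+J_2-2J_3$. We have
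\[
W_{11}-W_{22}=2(R_{2323}-R_{1313}),\qquad W_{12}=-2R_{1323},
\]
and both vanish by \eqref{eq:block}. As $X=0$, it follows that
$R_{1313}=R_{2323}=R_{1323}=0$. In other words, the upper left $3\times3$
block of $J_3$ is zero.

Now let $h=\bar R(e_i\odot e_3)$ with $i\in\{1,2\}$. By \eqref{eq:Rbar},
$h_{ii}=h_{33}=0$ and $h_{j3}=(J_3)_{ji}=0$ for $j=1,2$. All four parameters
in \eqref{eq:block} therefore vanish, and $h=0$.

For $W$, the parameters are $\alpha=W_{11}=R_{1212}$ and
$\beta=W_{33}=X=0$. Hence, by \eqref{eq:lower},
\[
\langle J_1+J_2,J_3\rangle
=2|J_3|^2+\langle W,J_3\rangle
=2|J_3|^2+\frac23R_{1212}\sum_{k\geq4}R_{3k3k}
\geq2|J_3|^2.
\]
It remains to exclude $J_3=0$. In that case \eqref{eq:lower} gives
$\lambda_4=0$, and then $\Lambda\geq0$ forces $\lambda_1=0$. Thus $Q\geq0$,
and all sectional curvatures are nonnegative by \eqref{eq:values}. On the
other hand, $\bar R(e_3\otimes e_3)=-J_3=0$ implies
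\[
0\leq Q(g-n\,e_3\otimes e_3)=\langle\bar Rg,g\rangle,
\]
so the scalar curvature is nonpositive. Therefore $R=0$, contrary to
assumption.
\end{proof}

The second lemma needs no sign condition on the curvature.

\begin{lemma}\label{lem:holonomy}
Let $\{e_1,\ldots,e_n\}$ be an orthonormal basis at a point $p$ of a
Riemannian manifold. If $\bar R(\gamma e_1\odot\gamma e_3)=0$ for all
$\gamma\in\Hol_p$, then $\langle J_1,J_3\rangle\leq0$.
\end{lemma}

\begin{proof}
Put $B_{kl}:=R_{1k3l}$. By \eqref{eq:Rbar}, the hypothesis with
$\gamma=\operatorname{id}$ says that $B_{kl}+B_{lk}=0$. The first Bianchi
identity then gives $R_{13kl}=B_{kl}-B_{lk}=2B_{kl}$.

Fix $k$, and let $A$ be the curvature endomorphism defined by
$Ae_m=\sum_lR_{1kml}e_l$. Then $\exp(sA)\in\Hol_p$ for all $s\in\R$.
Differentiating the hypothesis along this curve at $s=0$, we get
\[
\sum_lR_{1k1l}\,\bar R(e_l\odot e_3)+\sum_lB_{kl}\,\bar R(e_1\odot e_l)=0.
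\]
We take the $(3,k)$ entry of this equation. By \eqref{eq:Rbar},
\[
\bar R(e_l\odot e_3)_{3k}=R_{3k3l},\qquad
\bar R(e_1\odot e_l)_{3k}=R_{13kl}+R_{l3k1}=3B_{kl}.
\]
Summing over $k$ now gives
$\langle J_1,J_3\rangle+3\sum_{k,l}B_{kl}^2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(1) By \eqref{eq:margin}, the metric $g$ is PIC1, and Theorem
\ref{thm:convergence} applies.

(2) Fix a point $p$ at which $R\neq0$, and let $g(t)$, $t\in[0,T]$, be a
Ricci flow with $g(0)=g$. By \eqref{eq:margin} and Theorem \ref{thm:SMP},
every $g(t)$ is NIC1. We claim that $g(t)$ is PIC1 for all sufficiently small
$t>0$. The result then follows from Theorem \ref{thm:convergence}.

If the claim fails, there are times $t_m\searrow0$, numbers
$\mu_m\in[-1,1]$, and $g(t_m)$-orthonormal four-frames $e^{(m)}$ with
$I_{g(t_m)}(e^{(m)};\mu_m)=0$. By Theorem \ref{thm:SMP}, this equation
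persists under parallel transport. As $M$ is connected, we may assume that
all the frames lie at $p$. Along a subsequence, $\mu_m\to\mu$ and
$e^{(m)}\to e$, where $e$ is $g$-orthonormal. Along any fixed loop at $p$,
parallel transport for $g(t_m)$ converges to parallel transport for $g$.
Passing to the limit, we obtain
\[
I_g(\gamma e;\mu)=0\qquad\text{for all }\gamma\in\Hol_p,
\]
where $\Hol_p$ is the holonomy group of the initial metric $g$.

By \eqref{eq:margin}, $X$ vanishes on each of the frames $\gamma e$. Extend
$e$ to an orthonormal basis of $T_pM$. Lemma \ref{lem:equality}, applied to
each $\gamma e$, shows that
\[
\bar R(\gamma e_1\odot\gamma e_3)=\bar R(\gamma e_2\odot\gamma e_3)=0
\qquad\text{for all }\gamma\in\Hol_p.
\]
Lemma \ref{lem:holonomy} now gives $\langle J_1,J_3\rangle\leq0$ and, after
interchanging $e_1$ and $e_2$, also $\langle J_2,J_3\rangle\leq0$. This
contradicts the inequality $\langle J_1+J_2,J_3\rangle>0$ of Lemma
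\ref{lem:equality}.
\end{proof}

\begin{remark}
Lemmas \ref{lem:equality} and \ref{lem:holonomy} can be omitted at the cost
of one further citation. By \cite[Theorem A]{NPWW23}, a nonflat $n$-manifold
with $\lambda_1+\cdots+\lambda_n\geq0$ has restricted holonomy $SO(n)$, and
this hypothesis follows from $\Lambda\geq0$. In the last paragraph of the
proof, $X$ would then vanish on every orthonormal three-frame at $p$.
Permuting the frame gives $R_{1212}=0$ for every two-plane at $p$, a
contradiction.
\end{remark}

\end{document}
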